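\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ent}{\mathfrak{h}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rays of finite pressure length in Hitchin components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
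Canary conjectured that the completion of a Hitchin component in the simple root pressure metric is the augmented Hitchin component, in analogy with Masur's theorem on the Weil--Petersson metric. We disprove this for $\PSL_d(\RR)$, for every $d\geq 3$ and every closed surface of genus at least $2$. To do so, we construct rays of finite length along which the representation diverges on every pair of pants. We also show that the one-dimensional Hitchin components of triangle reflection groups in $\PGL_3(\RR)$ have finite diameter in every pressure metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$ and let $\Gamma=\pi_1(S)$. The Hitchin component $\Hit_d(S)$ consists of the conjugacy classes of representations $\Gamma\to\PSL_d(\RR)$ that can be deformed to a Fuchsian representation followed by the irreducible representation of $\PSL_2(\RR)$. It carries a family of \emph{pressure metrics}, each of which extends a multiple of the Weil--Petersson metric on Teichm\"uller space.

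By a theorem of Masur~\cite{Masur}, a path of finite Weil--Petersson length can leave Teichm\"uller space only by pinching a multicurve, and the hyperbolic structure converges on the complement of that multicurve. One of the pressure metrics, the simple root metric, has been expected to behave in the same way. Our main result is that it does not.
\begin{quote}
\emph{For $d\geq3$, a Cauchy sequence in the simple root pressure metric on $\Hit_d(S)$ can diverge on every pair of pants in $S$.}
\end{quote}

\subsection{Pressure Metrics}

Write $\lambda_1\geq\dots\geq\lambda_d$ for the logarithms of the moduli of the eigenvalues of a matrix of determinant $\pm1$, and set
\[
\alpha_i=\lambda_i-\lambda_{i+1},\qquad \varpi_j=\lambda_1+\dots+\lambda_j,\qquad H=\lambda_1-\lambda_d .
\]
These are the simple roots, the fundamental weights and the Hilbert length. A nonzero functional $\varphi=\sum c_i\alpha_i$ with $c_i\geq0$ assigns to each Hitchin representation the length function $\ell^\varphi_\rho(\gamma)=\varphi(\rho(\gamma))$. The construction of Bridgeman--Canary--Labourie--Sambarino~\cite{BCLS15} turns these length functions into a pressure metric; see Section~\ref{subsec:pressure}.

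The choice $\varphi=\alpha_1$ is special. Potrie--Sambarino~\cite{PS} proved that its entropy is identically $1$, as is true for hyperbolic length. The resulting metric was constructed in~\cite{BCLS18} and is called the \emph{simple root}, or \emph{Liouville}, pressure metric.

\subsection{The Augmented Hitchin Component}

The augmented Hitchin component is obtained from $\Hit_d(S)$ by adding a stratum for each multicurve. For $d=3$ it was constructed by Loftin~\cite{Loftin} and Loftin--Zhang~\cite{LoZ}. Canary~\cite{Canary} conjectured that it is the completion of $\Hit_d(S)$ in the simple root pressure metric. Bray--Canary--Kao--Martone~\cite{BCKM} built pressure metrics on cusped Hitchin components as a step in this program. We use only the following feature of the augmented topology.
\begin{itemize}
\item[($*$)] If a sequence converges to a point in the stratum of a (possibly empty) multicurve, then its restrictions to the complementary subsurfaces converge up to conjugation.
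\end{itemize}

The closest earlier result is due to Blayac--Hamenst\"adt--Marty--Monti~\cite{BHMM}. They consider functionals $\varphi$ that define Finsler metrics on the symmetric space, and prove that grafting rays from the Fuchsian locus have finite length. For $d=3$ and genus at least $3$, they find two paths with different limits in the augmented space and the same limit in the completion. Their work does not cover $\alpha_1$, which vanishes on a wall of the Weyl chamber. Moreover, the representation on the complement of a multicurve is constant along a grafting ray. Our first theorem concerns $\alpha_1$ and gives degenerations of a different kind.

\begin{theorem}\label{th:main}
Let $d\geq3$ and fix a pants decomposition of $S$. There is an analytic ray $(\rho_t)_{t\geq t_0}$ in $\Hit_d(S)$ of finite length in the simple root pressure metric such that $H(\rho_t(\gamma))\to\infty$ for every $\gamma\in\Gamma$ that is not conjugate to a power of a pants curve.
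\end{theorem}

Each component of the complement of a multicurve contains a primitive non-simple closed geodesic. So by ($*$), the ray has no accumulation point in the augmented Hitchin component.

\begin{corollary}\label{co:main}
For $d\geq3$, the identity of $\Hit_d(S)$ does not extend to a continuous map from its completion in the simple root pressure metric to the augmented Hitchin component.
\end{corollary}

\subsection{Triangle Groups}

Let $W$ be the reflection group of a hyperbolic triangle with angles $\pi/p,\pi/q,\pi/r$, where $3\leq p,q,r<\infty$. Its Hitchin component in $\PGL_3(\RR)$ is a line~\cite{CG}, which inherits the pressure metrics from any finite index surface subgroup. Nie~\cite{Nie} showed that the entropy of the Hilbert length tends to $0$ at both ends. Whether such lines have finite diameter is recorded as open in~\cite{Canary}.

\begin{theorem}\label{th:triangle}
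For every nonzero $\varphi=c_1\alpha_1+c_2\alpha_2$ with $c_1,c_2\geq0$, the Hitchin component of $W$ in $\PGL_3(\RR)$ has finite length in the pressure metric of $\varphi$.
\end{theorem}

Along these lines every element of infinite order has Hilbert length tending to infinity. The $(3,3,4)$ group contains the fundamental group of the Bolza surface, and hence surface groups of every genus. So for $d=3$, Corollary~\ref{co:main} holds for every pressure metric.

\subsection{Lengths That Change Linearly}

Our starting point is an idea of Aougab--Clay--Rieck~\cite[Sections 3.3 and 10]{ACR}. Along a path of unit entropy metric graphs, they compute the squared speed as an average of the second derivatives of the edge lengths. Hence a unit entropy path on which lengths change linearly has length zero. They find such paths among degenerate graphs.

For $\alpha_1$, all of $\Hit_d(S)$ has unit entropy. If the matrix entries of $\rho_t$ are algebraic functions of $e^{-t}$, then the length of each curve is an affine function of $t$ up to an exponentially small error. This suggests that such rays have finite length. However, the error is not uniform in the curve, and the average is taken with respect to a geodesic current that degenerates with $t$. Indeed, a Fenchel--Nielsen twist ray is algebraic in this sense and has infinite length.

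We show that the idea works when the current concentrates only on closed geodesics whose largest eigenvalues collide (Definition~\ref{def:pinched} and Theorem~\ref{th:pinched}). For $d=2$ these geodesics are simple and disjoint. For $d\geq3$ they can fill, as we show in Sections~\ref{sec:reflection}--\ref{sec:triangle}.

Besides Fock--Goncharov positivity~\cite{FG} and Birkhoff's contraction theorem~\cite{Birkhoff}, the proof uses a variant of the collar lemmas of Lee--Zhang~\cite{LeZ} and Beyrer--Pozzetti~\cite{BP}. Limits of rescaled cross ratio currents have been studied by Martone--Zhang~\cite{MZ}, Burger--Iozzi--Parreau--Pozzetti~\cite{BIPP} and Reid~\cite{Reid}. We identify the limits that we need directly.

\subsection{Further Discussion and Questions}

Our estimates bound distances from above only, and we do not describe the whole completion.

\begin{question}
Is a point in the completion of the simple root pressure metric determined by the limits in $[0,\infty]$ of the functions $\ell^{\alpha_1}_\rho(\gamma)$?
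\end{question}

\begin{question}
Do pseudo-Anosov mapping classes have positive translation length in the simple root pressure metric?
\end{question}

\section{Flags, Currents and Pressure}\label{sec:prelim}

This section collects the facts about Hitchin representations that we need and proves a collar estimate. Fix a hyperbolic metric on $S$. Geodesics in $\HH^2$ are oriented and are written as pairs $(x,y)$ of points in the circle $\partial\Gamma$. A \emph{box} is a product of two disjoint closed arcs, and a \emph{current} is a $\Gamma$--invariant Radon measure on the space of geodesics. The attracting and repelling fixed points of $\gamma\in\Gamma$ are denoted by $\gamma^+$ and $\gamma^-$. We call such points \emph{periodic}.

\subsection{Positivity}

An \emph{interval} is a closed arc $I\subset\partial\Gamma$ with two periodic endpoints and trivial stabilizer. We write $I^c$ for the complementary closed arc, and $I\Supset I'$ if $I'$ lies in the interior of $I$. Choose equivariantly a periodic point $z_I$ in the interior of each interval.

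A Hitchin representation $\rho$ has a continuous, equivariant, positive flag map $\xi=(\xi^1,\dots,\xi^{d-1})$ on $\partial\Gamma$. For $\gamma\neq1$ the eigenvalues of $\rho(\gamma)$ have distinct moduli and $\xi(\gamma^+)$ is its attracting flag~\cite{Lab06,FG}. Let $I$ run counterclockwise from $a$ to $b$. The \emph{basis of $I$} is the basis $v_i\in\xi^i(a)\cap\xi^{d+1-i}(b)$ of determinant $\pm1$ whose sum spans $\xi^1(z_I)$. It is unique up to sign. For $I\supset I'$, let $M(I,I')$ be the matrix whose columns express the basis of $I'$ in the basis of $I$. Thus $M(I,\gamma I)$ represents $\rho(\gamma)$. Put $\pair{x,y}_j=\xi^{d-j}(x)\wedge\xi^j(y)$, which is a number once generators are chosen.

Up to overall signs, positivity gives the following~\cite{FG}.
\begin{itemize}
\item All minors of $M(I,I')$ are nonnegative, and they are positive if $I\Supset I'$. If $I$ and $I'$ share an endpoint, then $M(I,I')$ is triangular.
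\item In the basis of $I$, the Pl\"ucker coordinates of $\xi^j(y)$ are positive for $y$ in the interior of $I$. The linear form $\pair{x,\cdot}_j$ has nonnegative coordinates for $x\in I^c$.
\end{itemize}

\subsection{Cross Ratios}

For a positive quadruple of flags, the cross ratio in the following formula is greater than $1$. Consequently, for cyclically ordered $x,x',y,y'$,
\begin{equation}\label{eq:cross}
\nu_j([x,x']\times[y,y'])=\log\frac{\pair{x,y}_j\pair{x',y'}_j}{\pair{x,y'}_j\pair{x',y}_j}
\end{equation}
defines a current $\nu_j$, for which the boundary of every box has measure zero~\cite{Lab07,MZ}. The \emph{Liouville current} of $\rho$ is $\omega=\nu_1$. Evaluating \eqref{eq:cross} on $[\gamma^-,\gamma^+]\times[y,\gamma y]$, with $y$ on either side of the axis, gives
\begin{equation}\label{eq:crossing}
\omega\bigl(\{\text{geodesics crossing the axis of }\gamma\}/\pair{\gamma}\bigr)=2H(\rho(\gamma)).
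\end{equation}

For $I\Supset I'$ set $\Delta(I,I')=\omega(I^c\times I')$. If $M=M(I,I')$, this number equals $\log(M_{11}M_{dd}/M_{1d}M_{d1})$. As the $2\times2$ minors of $M$ are positive, it is the diameter of the image of the positive orthant in the Hilbert metric. By Birkhoff's theorem~\cite{Birkhoff}, the contraction coefficient of $M$ is $\tanh(\Delta(I,I')/4)$. Hence, for $I\Supset I'\Supset I''$,
\begin{equation}\label{eq:birkhoff}
\tanh\tfrac14\Delta(I,I'')\leq\tanh\tfrac14\Delta(I,I')\cdot\tanh\tfrac14\Delta(I',I'').
\end{equation}

\begin{lemma}\label{lem:collar}
Let $\gamma\neq1$, let $x\neq\gamma^\pm$ be periodic and put $q=e^{-\alpha_1(\rho(\gamma))}$. For $k\geq1$,
\begin{align}
\omega([\gamma^{-1}x,x]\times[\gamma^kx,\gamma^+])&\geq\log\frac{1-q^{k+1}}{1-q^k},\label{eq:collar1}\\
\omega([\gamma^-,x]\times[\gamma^kx,\gamma^+])&\geq-\log(1-q^k),\label{eq:collar2}
\end{align}
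where all arcs lie on the side of the axis that contains $x$.
\end{lemma}

\begin{proof}
Let $U$ be the matrix of $e^{-\lambda_1}\rho(\gamma)$ in the basis of $[x,\gamma^+]$, ordered so that the first vector spans $\xi^1(x)$. Its minors are nonnegative and its eigenvalues are $q_1=1,q_2=q,q_3,\dots,q_d>0$. Put $f(k)=(U^k)_{d1}$. By \eqref{eq:cross}, the left side of \eqref{eq:collar1} is $\log(f(k+1)/f(k))$. Cramer's rule for $(1-zU)^{-1}$ gives
\[
\sum_kf(k)z^k=\frac{1}{\prod_i(1-q_iz)}\sum_{K\subseteq\{2,\dots,d-1\}}z^{|K|+1}\det U[K\cup\{d\},\{1\}\cup K].
\]
This is $1/((1-z)(1-qz))$ times a series with nonnegative coefficients and no constant term. So there are $p_i\geq0$ with $f(k)=\sum_{i=1}^kp_i(1-q^{k+1-i})$. The ratio $(1-q^{n+1})/(1-q^n)$ decreases in $n$, and \eqref{eq:collar1} follows. For \eqref{eq:collar2}, cut $[\gamma^-,x]$ into translates of $[\gamma^{-1}x,x]$ and sum \eqref{eq:collar1} over $k,k+1,\dots$.
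\end{proof}

\subsection{Pressure Metrics}\label{subsec:pressure}

Choose a smooth $\rho$--equivariant family of Euclidean norms $\|\cdot\|_p$ on $\RR^d$, for $p\in\HH^2$. If $p(\tau)$ is a unit speed geodesic ending at $y$ and $v$ spans $\Lambda^j\xi^j(y)$, set
\[
f^{\varpi_j}=-\tfrac{d}{d\tau}\log\|v\|_{p(\tau)} .
\]
This is a H\"older function on $T^1S$ with periods $\varpi_j(\rho(\gamma))$. Define $f^\varphi$ by linearity. A current $\mu$ determines a flow invariant measure on $T^1S$, and $\ell^\varphi_\rho(\mu)$ denotes the integral of $f^\varphi$ against it.

The entropy $\ent(\rho)$ is the exponential growth rate of the number of closed geodesics ordered by $\ell^\varphi_\rho$. Let $\mu_\rho$ be the current of the equilibrium state of $-\ent(\rho)f^\varphi$. It is ergodic and has full support. The pressure form at $\rho$ is the Hessian, at the minimum $\eta=\rho$, of
\[
\eta\mapsto\frac{\ent(\eta)\,\ell^\varphi_\eta(\mu_\rho)}{\ent(\rho)\,\ell^\varphi_\rho(\mu_\rho)} ;
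\]
see~\cite{BCLS15,BCLS18}. Along a smooth path write $\ell_t=\ell_{\rho_t}$, $\mu_t=\mu_{\rho_t}$ and $u(t)=1/\ent(\rho_t)$. Differentiating twice, and using that the first derivative vanishes, we obtain the analog of the formula of~\cite{ACR}:
\begin{equation}\label{eq:speed}
\|\dot\rho_T\|^2=\frac{\frac{d^2}{dt^2}\big|_{t=T}\,\ell^\varphi_t(\mu_T)}{\ell^\varphi_T(\mu_T)}-\frac{\ddot u(T)}{u(T)} .
\end{equation}

\begin{theorem}[\cite{PS,BCLS18}]\label{th:liouville}
For $\varphi=\alpha_1$ and any Hitchin representation, $\ent(\rho)=1$ and $\mu_\rho$ is a multiple of $\omega$.
\end{theorem}

Our orientation convention, with hyperplanes at $x$ and lines at $y$, is the one for which $\Delta(I,\gamma^nI)$ decays like $e^{-n\alpha_1(\rho(\gamma))}$.

\subsection{Semialgebraic Rays}

A \emph{semialgebraic ray} is a family $(\rho_t)_{t\geq t_0}$ of Hitchin representations whose matrix entries are semialgebraic functions of $s=e^{-t}$. We increase $t_0$ whenever convenient. In particular we may assume that the ray is analytic. Constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on the ray and on the finitely many auxiliary choices below. They do not depend on $t$ unless we say so.

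Flags at periodic points are semialgebraic in $s$, and hence so are the entries of each $M(I,I')$. A positive semialgebraic function $f$ has a convergent Puiseux expansion at $s=0$. Therefore
\begin{equation}\label{eq:puiseux}
\log f=at+b+O(e^{-ct}),\qquad a\in\mathbb{Q},
\end{equation}
and the first three derivatives of the error are $O(e^{-ct})$ as well. In particular, a fixed box has $\nu_j$--measure $O(t)$.

Let $\calC$ be a nonempty finite set of primitive oriented closed geodesics, each represented by an element $\beta\in\Gamma$. A box is \emph{free} if it contains no lift of a member of $\calC$.

\begin{definition}\label{def:pinched}
A semialgebraic ray is \emph{pinched along $\calC$} if the following hold as $t\to\infty$.
\begin{enumerate}
\item[(P1)] The Liouville measure $\omega_t(Q)$ of each free box $Q$ stays bounded.
\item[(P2)] For each $\beta\in\calC$ there is an $r\in\{2,\dots,d\}$ such that $\rho_t(\beta)$ satisfies $\alpha_1\asymp\lambda_1-\lambda_r\to0$ and, if $r<d$, $\alpha_r\to\infty$.
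\end{enumerate}
\end{definition}

We do not require the members of $\calC$ to be simple or disjoint.

\section{Itineraries}\label{sec:itineraries}

In this section we code geodesics by nested intervals, so that a long excursion along $\calC$ counts as a single step. The coding depends only on $\calC$. We then write the length of a current as an integral over the space of codes.

\subsection{The Coding}

Call a geodesic \emph{generic} if both of its half-orbits are dense in $T^1S$.

\begin{lemma}\label{lem:itinerary}
There are intervals $N_\beta\Supset\beta N_\beta$ for $\beta\in\calC$, and finitely many $\Gamma$--orbits of pairs of intervals $I\Supset I'$, called \emph{short}, with $I^c\times I'$ free, such that the following holds. To each generic geodesic $(x,y)$ one can assign, measurably and equivariantly, a sequence $\cdots\Supset I_0\Supset I_1\Supset\cdots$, defined up to shift, with $x\notin I_i$ and $y\in I_i$, so that:
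\begin{enumerate}
\item each step $(I_i,I_{i+1})$ is either short, or a translate of $(N_\beta,\beta^kI')$ where $k\geq1$ and $(N_\beta,I')$ is short;
\item for each free box $Q$ there is a finite set of intervals that meets the sequence of every generic geodesic in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an interval \emph{fits} a unit vector $v$ if it contains the forward endpoint of $v$, and its endpoints are seen on either side of $v$ at angles differing from $\pi/2$ by less than $1/10$. Suppose $I$ and $I'$ fit the tangent vectors of a geodesic at times $\tau<\tau'$ that are far apart. Then $I\Supset I'$. Moreover, every geodesic in $I^c\times I'$ passes within $O(e^{-D})$, in $T^1\HH^2$, of the tangent vector at any time in $[\tau+D,\tau'-D]$.

By compactness, choose an interval $I(v)$ fitting $v$, measurably and equivariantly, with finitely many values on each compact set. Let $N_\beta$ fit a vector $v_\beta$ tangent to the axis of $\beta$. Choose $\delta>0$ so that $N_\beta$ fits all vectors within $\delta$ of $v_\beta$, and so that the $\delta$--neighborhoods in $T^1\HH^2$ of distinct lifts of $\calC$ are disjoint. A \emph{visit} is a maximal open interval of time spent in one of these neighborhoods. Fix $L$ large in terms of $\delta$ and the lengths of the members of $\calC$.

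A generic geodesic has infinitely many visits longer than $3L$ in both directions, and all are finite. Remove a segment of length $L$ from each end of each such visit. Then move the two new ends, by an amount bounded independently of $L$, so that the tangent vectors there are within $\delta$ of translates $\gamma v_\beta$ and $\gamma\beta^kv_\beta$, where $k\geq1$. Call the result a \emph{long piece}, and label its ends by $\gamma N_\beta$ and $\gamma\beta^kN_\beta$.

A gap between consecutive long pieces is kept as a single \emph{short piece} if its length is at most $10L$. Otherwise we cut it into the least number of equal short pieces of length at most $10L$. These have length at least $5L$, and we label the cuts by $I(v)$.

Each short piece contains a time that lies in no visit and is at distance at least $L/2$ from its ends. For an uncut gap, take the end of the preceding visit. In the other case, a visit covering a subsegment of length $4L$ would produce a long piece meeting the gap. By the first paragraph, the labels $I\Supset I'$ of a short piece therefore span a free box. As short pieces have bounded length, only finitely many orbits of pairs occur. Deleting the label at the far end of each long piece gives a sequence satisfying (1).

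Let $Q$ be free. There is a compact subset of $T^1\HH^2$ in which each geodesic of $Q$ has a time lying in no visit. Otherwise a limiting geodesic in $Q$ would stay within $\delta$ of one lift of $\calC$ forever, and so would equal it. Such a time lies in a short piece, whose final label was not deleted and belongs to a finite set. This proves (2).
\end{proof}

We call this sequence the \emph{itinerary}. Steps of the second kind are \emph{long}, with \emph{exponent} $k$; short steps have exponent $0$. The box $I_i^c\times I_{i+1}$ of a long step is contained in a translate of the box of a short pair.

In Section~\ref{sec:triangle} we also use the \emph{subdivided itinerary}, obtained by inserting $\beta N_\beta,\dots,\beta^kN_\beta$ into each long step. It has finitely many orbits of steps, and we give all of them exponent $0$. The next subsection applies to both kinds of itinerary.

\subsection{Length as an Integral}

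Let $\mathcal I$ be a finite set of representatives for the orbits of intervals that occur. For $I\in\mathcal I$, fix an interval $K(I)\Subset I$ that contains all possible successors of $I$. Let $X$ be the set of generic geodesics with a marked term $I_0$ of the itinerary, modulo $\Gamma$. Then
\[
X\subseteq\bigsqcup_{I\in\mathcal I}I^c\times K(I).
\]
Let $\mu$ be a current for which almost every geodesic is generic, and let $m$ be its restriction to $X$. Marking the point where a geodesic crosses the geodesic joining the endpoints of $I_0$ identifies $X$ with a cross-section of the flow. The return map is the shift, so the shift preserves $m$. We write $k_i\colon X\to\mathbb{Z}$ for the exponent of $(I_i,I_{i+1})$.

Fix $j$. Let $\theta_I$ be the first Pl\"ucker coordinate on $\Lambda^j\RR^d$ in the basis of $I$. It is a multiple of $\pair{b,\cdot}_j$, where $b$ is the terminal endpoint of $I$. For $v$ spanning $\Lambda^j\xi^j(y)$, define
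\[
\Phi^j=\log|\theta_{I_0}(v)|-\log|\theta_{I_1}(v)| .
\]
For $n\geq2$, let $\Phi^j_n$ be the same expression with $y$ replaced by the initial endpoint $a_n$ of $I_n$. Writing $M_i=M(I_i,I_{i+1})$, we have
\begin{equation}\label{eq:Phin}
\Phi^j_n=\log\bigl(\Lambda^j(M_0\cdots M_{n-1})\bigr)_{11}-\log\bigl(\Lambda^j(M_1\cdots M_{n-1})\bigr)_{11}.
\end{equation}

\begin{lemma}\label{lem:integral}
We have $\ell^{\varpi_j}_\rho(\mu)=\int\Phi^j\,dm$. If $\mu(I_1^c\times I_n)\leq\delta_n$ for all itineraries, then
\[
\int|\Phi^j-\Phi^j_n|\,dm\leq2\delta_n\sum_{I\in\mathcal I}\nu_j(I^c\times K(I)).
\]
\end{lemma}

\begin{proof}
When $I_0=I$, the endpoints $x$ and $y$ stay in compact subsets of the interiors of $I^c$ and $I$. So the marked point $p$ stays in a compact set, and $\log(|\theta_{I_0}(v)|/\|v\|_p)$ is bounded on $X$. The integral of $f^{\varpi_j}$ up to the first return differs from $\Phi^j$ by the coboundary of this function. This proves the first claim.

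By \eqref{eq:cross}, $|\Phi^j-\Phi^j_n|\leq\nu_j(I_1^c\times[y,a_n])$. Consider the part of $X$ where $I_1$ is a translate of a given $I\in\mathcal I$, and normalize so that $I_1=I$. Let $\mu'$ and $\nu'$ be the projections to $K(I)$ of the restrictions of $\mu$ and $\nu_j$ to $I^c\times K(I)$. Each $z\in[y,a_n]$ satisfies $\mu'([y,z])\leq\delta_n$. So this part contributes at most
\[
(\mu'\otimes\nu')\{(y,z)\mid\mu'([y,z])\leq\delta_n\}\leq2\delta_n\,\nu'(K(I)).\qedhere
\]
\end{proof}

\section{The Second Derivative of Length}\label{sec:second}

Here we make precise the statement that lengths are almost linear along a semialgebraic ray. Throughout, $j\in\{1,2\}$, the time $T$ is large, and $t$ ranges over $[T-1,T+1]$. For a long step along $\beta$ we put $\epsilon=\alpha_1(\rho_T(\beta))$. If (P2) holds, then $e^{-CT}\leq\epsilon\leq e^{-cT}$ by Puiseux expansion. The notation $k_i\epsilon$ always refers to the curve of the $i$th step.

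We use two elementary facts. First, let $Z=\sum_pe^{\psi_p(t)}$ be a finite sum with $|\psi_p^{(i)}|\leq A_p^i$ for $i=1,2,3$. Differentiation and H\"older's inequality give
\begin{equation}\label{eq:logsum}
|(\log Z)^{(i)}|\lesssim\sum_pA_p^i\,e^{\psi_p}/Z\qquad(i=1,2,3).
\end{equation}
Second, the supremum norm on an interval of length $2$ satisfies the Landau--Kolmogorov inequality
\begin{equation}\label{eq:LK}
\|f''\|\lesssim\|f\|+\|f\|^{1/3}\|f'''\|^{2/3}.
\end{equation}

\subsection{A Single Step}

The \emph{normalized matrix} of a step with matrix $M$ is $\Lambda^jM$ if the exponent is $0$. If the exponent is $k\geq1$, it is $e^{-(k-1)\varpi_j(\rho_t(\beta))}\Lambda^jM$.

\begin{lemma}\label{lem:step}
Assume \textup{(P2)}. There is an integer $q_0\geq1$ such that every entry $Z$ of the normalized matrix of a step with exponent $k$ satisfies the following.
\begin{enumerate}
\item $|(\log Z)^{(i)}|\lesssim(T+k\epsilon)^i$ for $i=1,2,3$.
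\item If $k\leq e^{\sqrt T}$, then $Z=ze^{at}(1+O(e^{-cT}))$, where $a\in q_0^{-1}\mathbb{Z}$ and $z>0$ do not depend on $t$, and $|\log z|\lesssim\sqrt T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ this follows from \eqref{eq:puiseux}. Consider the long step $(N_\beta,\beta^kI')$. As $N_\beta^c\times I'$ is free, $I'$ does not contain $\beta^+$. So one of the two intervals into which $\beta^+$ cuts $N_\beta$, say $A$, satisfies $A\Supset I'$. From $N_\beta\Supset\beta A\supset\beta^kA\Supset\beta^kI'$ we get
\[
M=M(N_\beta,\beta A)\,U^{k-1}\,M(A,I'),\qquad U=M(A,\beta A).
\]
The outer factors have positive minors, and $U$ is triangular with nonnegative minors. All three come from a finite list of semialgebraic matrices.

Divide $\Lambda^jU$ by its largest diagonal entry, which is $e^{\varpi_j(\rho_t(\beta))}$. As $j\leq2\leq r$, condition (P2) leaves two kinds of diagonal entries. Those that involve only the $r$ largest eigenvalues have logarithm $O(\epsilon)$, and by Puiseux expansion so are the first three derivatives of the logarithm. The others are $O(e^{-cT})$, and we call them \emph{small}.

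Expand $Z$ as a sum over sequences of indices and discard the terms that vanish. By triangularity, each term contains boundedly many off-diagonal factors, so there are at most $Ck^C$ terms. All are positive. A term with $l$ small diagonal factors is at most $e^{CT-clT}$, and the first three derivatives of its logarithm are $O(1+l+k\epsilon)$. The term that stays at the largest diagonal entry shows that $Z\geq e^{-CT}$. Hence there is an $l_0\asymp1+T^{-1}\log k$ such that, for each $l\geq l_0$, the terms with $l$ small factors sum to at most $e^{-clT/2}Z$. Since $\log k\leq\log(1/\epsilon)+k\epsilon$, part (1) follows from \eqref{eq:logsum}.

If $k\leq e^{\sqrt T}$, then $l_0$ is bounded and $k\epsilon\lesssim e^{-cT}$. By \eqref{eq:puiseux}, each term with $l<l_0$ has the form $z'e^{a't}(1+O(e^{-cT}))$, with $z'\asymp1$ and $a'$ in a fixed group $q_0^{-1}\mathbb{Z}$. There are at most $e^{C\sqrt T}$ terms. So those for which $a'$ is not maximal make a relative contribution $O(e^{-cT})$. Adding the remaining ones proves (2).
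\end{proof}

\subsection{Averaging}

\begin{proposition}\label{prop:second}
Let $\rho_t$ be a semialgebraic ray satisfying \textup{(P2)}. For each large $T$, let $\mu_T$ be a current for which almost every geodesic is generic. Suppose that, for one of the two kinds of itinerary and uniformly in $T$,
\begin{enumerate}
\item[(M1)] $m(X)\lesssim T$ and $\mu_T(I_1^c\times I_n)\lesssim Te^{-cn}$ for all itineraries and all $n\geq2$;
\item[(M2)] $\int k_0\,dm\lesssim T$ and $\int(k_0\epsilon)^3\,dm\lesssim T^4$.
\end{enumerate}
Then $g(t)=\ell^{\varpi_j}_t(\mu_T)$ satisfies $|g''(T)|\lesssim e^{-c\sqrt T}$ for $j=1,2$.
\end{proposition}

\begin{proof}
Let $g_n(t)=\int\Phi^j_n\,dm$, where $\Phi^j_n$ is computed for $\rho_t$ and $m$ is held fixed. By Lemma~\ref{lem:integral} and (M1),
\begin{equation}\label{eq:C0}
\|g_n-g\|\lesssim T^2e^{-cn}.
\end{equation}

Let $\Psi_n$ be the expression \eqref{eq:Phin} formed with normalized matrices. Then $\Phi^j_n-\Psi_n$ is $0$ if $k_0=0$, and is $(k_0-1)\varpi_j(\rho_t(\beta))$ otherwise. By \eqref{eq:puiseux} and (M2), its integral is within $O(e^{-cT})$ of an affine function in the $C^3$ norm. Expanding the two matrix products in $\Psi_n$, we find from Lemma~\ref{lem:step}(1) and \eqref{eq:logsum} that
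\[
\|\Psi_n^{(i)}\|\lesssim A_n^i\quad(i=1,2,3),\qquad\text{where }A_n=\sum_{l=0}^{n-1}(T+k_l\epsilon).
\]
By shift invariance, (M1) and (M2), we have $\int A_n^3\,dm\lesssim n^3T^4$. Thus
\begin{equation}\label{eq:C3}
\|g_n'''\|\lesssim n^3T^4.
\end{equation}

Now take $n_0=\lfloor\delta\sqrt T\rfloor$, for a small constant $\delta>0$. We claim that $g_{n_0}$ is within $O(e^{-c\sqrt T})$ of an affine function.

Suppose first that $k_0,\dots,k_{n_0-1}\leq e^{\sqrt T}$. By Lemma~\ref{lem:step}(2), each of the two entries in $\Psi_{n_0}$ is a sum of at most $C^{n_0}$ terms of the form $ze^{at}(1+O(e^{-cT}))$, where $a\in q_0^{-1}\mathbb{Z}$ and $|\log z|\leq C\delta T$. If $\delta$ is small in terms of $q_0$ and $C$, the terms with maximal $a$ dominate the rest by a factor $e^{cT}$. So $\Psi_{n_0}$ is within $O(e^{-cT})$ of an affine function.

The remaining set $Y\subseteq X$ has $m(Y)\lesssim n_0Te^{-\sqrt T}$ by (M2). On $Y$, the function $\Psi_{n_0}$ is within $O(A_{n_0}^2)$ of its tangent line at $T$, and
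\[
\int_YA_{n_0}^2\,dm\lesssim(n_0^3T^4)^{2/3}m(Y)^{1/3}\lesssim e^{-c\sqrt T}.
\]
This proves the claim.

The claim, \eqref{eq:C3} and \eqref{eq:LK} give $\|g_{n_0}''\|\lesssim e^{-c\sqrt T}$. Likewise, \eqref{eq:C0}, \eqref{eq:C3} and \eqref{eq:LK} give $\|(g_{n+1}-g_n)''\|\lesssim n^2T^4e^{-cn}$. Summing over $n\geq n_0$ completes the proof.
\end{proof}

\section{Pinched Rays Have Finite Length}\label{sec:pinched}

We now apply Proposition~\ref{prop:second} to the Liouville current. We must also bound the denominator in \eqref{eq:speed} from below.

\begin{theorem}\label{th:pinched}
A pinched ray has speed $O(e^{-c\sqrt t})$ in the simple root pressure metric. In particular, it has finite length.
\end{theorem}

\begin{proof}
We use the itineraries of Lemma~\ref{lem:itinerary} and the current $\mu_T=\omega_T$. Almost every geodesic is generic, by Theorem~\ref{th:liouville}.

By (P1), the numbers $\Delta(I_i,I_{i+1})$ are bounded, uniformly over all steps and all $T$. So \eqref{eq:birkhoff} gives
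\begin{equation}\label{eq:decay}
\Delta(I_0,I_n)\lesssim e^{-cn}\qquad(n\geq1).
\end{equation}
Since $X$ lies in finitely many boxes, $m(X)\lesssim T$. This proves (M1).

A geodesic that makes the step $(N_\beta,\beta^kI')$ lies in the $k$ boxes $\beta^i(N_\beta^c\times\beta N_\beta)$ with $0\leq i<k$. Different steps of one itinerary give different boxes. Therefore
\[
\int k_0\,dm\leq\sum_{\beta\in\calC}\Delta(N_\beta,\beta N_\beta)\lesssim T .
\]
The long steps along $\beta$ with exponent at least $k$ have measure at most $\Delta(N_\beta,\beta^kN_\beta)$. For endpoints $x,y$ of $N_\beta$, we have $\pair{x,\beta^ky}_1=\sum_ib_ie^{k\lambda_i}$, where the $b_i$ are semialgebraic in $s$ and $b_1\neq0$ by transversality. Hence $\Delta(N_\beta,\beta^kN_\beta)\lesssim e^{CT-k\epsilon}$ once $k\epsilon\geq2CT$. Together with $m(X)\lesssim T$, this proves (M2).

We have $\alpha_1=2\varpi_1-\varpi_2$ and $u\equiv1$. By \eqref{eq:speed} and Proposition~\ref{prop:second}, it remains to show that $\ell^{\alpha_1}_T(\omega_T)\gtrsim1$.

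First we show that $\ell^{\alpha_1}_T(\omega_T)\gtrsim m(X)$. Fix $T$, and write $O_T(1)$ for quantities bounded independently of $n$ and of the itinerary. Let $M=M(I_0,I_n)$. The sum of $\Phi^j$ over $n$ consecutive shifts is $\log(\Lambda^jM\,v)_1$. Here $v$ is the Pl\"ucker vector of $\xi^j(y)$ in the basis of $I_n$, scaled so that $v_1=1$, and it stays in a compact subset of the open orthant. Let $M_*$ be the largest entry in the first row of $M$. For $j=1$, the sum is $\log M_*+O_T(1)$.

The matrix $M$ is the product of a positive matrix from a finite list and a nonnegative matrix. So all of its entries are at most $e^{O_T(1)}M_*$, and all of its $2\times2$ minors are at most $e^{O_T(1)}(e^{\Delta(I_0,I_n)}-1)M_*^2$. By \eqref{eq:decay}, the sum of $2\Phi^1-\Phi^2$ over $n$ shifts is at least $cn-O_T(1)$. Integrating, dividing by $n$ and letting $n\to\infty$ gives $\ell^{\alpha_1}_T(\omega_T)\geq c\,m(X)$.

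Finally we show that $m(X)\gtrsim1$. Fix $\beta\in\calC$ and a periodic point $x\neq\beta^\pm$. The lifts of $\calC$ form a closed discrete set, and only the axis of $\beta$ ends at $\beta^+$. So $Q=[\beta^{-1}x,x]\times[\beta^kx,\beta^+]$ is free for some fixed $k$. As $\alpha_1(\rho_T(\beta))\to0$, inequality \eqref{eq:collar1} gives $\omega_T(Q)\geq\log(1+1/k)-o(1)$. By Lemma~\ref{lem:itinerary}(2), $\omega_T(Q)\lesssim m(X)$.
\end{proof}

\section{Degenerating Reflection Groups}\label{sec:reflection}

Both of our examples come from groups generated by three reflections. In each, the product of the generators has two largest eigenvalues whose moduli collide. The two lemmas in this section show that this accounts for all the growth of the Liouville current across its axis.

\begin{lemma}\label{lem:eigenvalues}
Let $w_s$ be a $d\times d$ matrix, $d\geq3$, with determinant $\pm1$ and real eigenvalues. Suppose that the coefficients of its characteristic polynomial are rational functions of $s=e^{-t}$ of size $O(1/s)$. If $\tr w_s$ is bounded and $\tr w_s^{-1}$ is unbounded as $s\to0$, then
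\begin{equation}\label{eq:eigenvalues}
\alpha_1(w_s^2)\lesssim e^{-t/2},\qquad\alpha_2(w_s^2)\to\infty,\qquad H(w_s^2)\leq3t+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i$ be the elementary symmetric functions of the eigenvalues. Since $e_{d-1}=\pm\tr w_s^{-1}$ is unbounded, some eigenvalue is unbounded. The eigenvalues are real, so the sum of their squares, $e_1^2-2e_2$, is unbounded too. Thus $e_2=-a/s+O(1)$ with $a>0$. The characteristic polynomial of $s^{1/2}w_s$ is therefore $z^{d-2}(z^2-a)+O(s^{1/2})$. So $w_s$ has two eigenvalues $\pm(a/s)^{1/2}(1+O(s^{1/2}))$, and the others are $o(s^{-1/2})$. Finally, the characteristic polynomial of $w_s^{-1}$ has coefficients $O(1/s)$, so its roots are $O(1/s)$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $\rho_t$ be a semialgebraic ray and let $\calZ$ be a finite set of primitive oriented closed geodesics. For $\beta\in\calZ$, let $n_\beta$ be the number of $\pair{\beta}$--orbits of lifts of $\calZ$ that cross the axis of $\beta$. Suppose that every $\beta\in\calZ$ satisfies
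\[
\alpha_1(\rho_t(\beta))\lesssim e^{-t/2}\quad\text{and}\quad2H(\rho_t(\beta))\leq n_\beta t+O(1).
\]
Then the following hold.
\begin{enumerate}
\item Each neighborhood of a lift of $\calZ$ has $\omega_t$--measure at least $t-O(1)$. Hence $H(\rho_t(\gamma))\to\infty$ for every closed geodesic $\gamma$ that crosses $\calZ$.
\item Suppose that a box $Q$ contains no lift of $\calZ$ and that every geodesic in $Q$ crosses a lift of $\calZ$. Then $\omega_t(Q)$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i$ large, a neighborhood of $(\beta^-,\beta^+)$ contains two boxes $[\beta^-,\beta^{-i}x]\times[\beta^ix,\beta^+]$, one with $x$ on each side of the axis. By \eqref{eq:collar2}, each has measure at least $t/2-O(1)$. With \eqref{eq:crossing}, this proves (1).

Let $\omega_\infty$ be a weak limit of $\omega_t/t$ along a sequence $t\to\infty$. By (1), each lift of $\calZ$ is an atom of $\omega_\infty$ of mass at least $1$. The geodesics crossing the axis of $\beta$ form an open set. By \eqref{eq:crossing}, its quotient by $\pair{\beta}$ has $\omega_\infty$--measure at most $n_\beta$. The lifts of $\calZ$ already contribute $n_\beta$. So no other geodesic in the support of $\omega_\infty$ crosses a lift of $\calZ$.

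Thus $Q$ misses the support. Enlarge it to a box $Q'$ with periodic vertices that still misses the support. By \eqref{eq:puiseux}, $\omega_t(Q')=at+O(1)$ for some $a$, and $0\leq a\leq\omega_\infty(Q')=0$.
\end{proof}

The number $n_\beta$ will come from the following picture. Let $R_1,R_2,R_3$ be the reflections in the sides of a hyperbolic triangle that is acute or ideal, and let $w=R_1R_2R_3$. This is a glide reflection, and its axis is the unfolding of the billiard path through the feet of the three altitudes. In one period of $w^2$ the axis crosses six mirrors, none at a right angle. At the crossing with the mirror of a reflection $R$, it is crossed by the axis of $RwR$. Therefore:
\begin{itemize}
\item[($**$)] In each period of $w^2$, the axis of $w$ is crossed at six distinct points by axes of conjugates of $w$.
\end{itemize}
This matches the bound $2H(w_s^2)\leq6t+O(1)$ in \eqref{eq:eigenvalues}.

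\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

We first degenerate a representation of a thrice-punctured sphere. We then open its cusps slightly and glue copies of it together.

\subsection{A Thrice-Punctured Sphere}

Fix a positive triple of flags $(E,F,G)$ in $\RR^d$. Let $e,f,g$ span the lines of the three flags, and let $\theta_E,\theta_F,\theta_G$ be linear forms defining their hyperplanes. We move only the hyperplane of $G$. For $s>0$, let $\theta_s$ be the linear form that vanishes on $G^{d-2}$ and satisfies
\[
\theta_s(e)=s\,\theta_G(e),\qquad\theta_s(f)=\theta_G(f).
\]
From now on, $G$ denotes the flag whose hyperplane is $\ker\theta_s$. The only triple ratio that involves this hyperplane is the one with indices $(1,1,d-2)$, and it is multiplied by $s^{\pm1}$. So the triple remains positive.

Let $R_{EF}$ act by $(-1)^{i-1}$ on the line $E^i\cap F^{d+1-i}$, and define $R_{FG}$ and $R_{EG}$ in the same way. These involutions define a representation of the ideal triangle reflection group, with a flag at each vertex of the associated tiling. All triple ratios are positive and all double ratios equal $1$. So the even subgroup gives a positive framed representation of a thrice-punctured sphere. By~\cite{FG}, cyclically ordered vertices carry positive tuples of flags, and non-peripheral elements have eigenvalues of distinct moduli.

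The Fock--Goncharov coordinates of this representation are rational functions of $s$. Its peripheral holonomies are unipotent in $\PGL_d(\RR)$. For example, $R_{EF}R_{EG}$ preserves $E$ and acts trivially on each $E^i/E^{i-1}$.

\begin{lemma}\label{lem:coxeter}
The matrix $w_s=R_{EG}R_{FG}R_{EF}$ satisfies the hypotheses of Lemma~\ref{lem:eigenvalues}.
\end{lemma}

\begin{proof}
The eigenvalues are real because $w_s^2$ is non-peripheral, so that their moduli are distinct. For $i\geq2$, the projections onto $E^i$ and $F^i$ along $G^{d-i}$ do not depend on $s$. Hence $R_{EF}$ is constant and
\[
R_{FG}=\frac{2f\otimes\theta_s}{\theta_s(f)}+\text{constant},\qquad R_{EG}=\frac{2e\otimes\theta_s}{\theta_s(e)}+\text{constant}.
\]
So $w_s$ is a bounded matrix plus a rank one matrix of size $O(1/s)$, and all of its minors are $O(1/s)$. Since $R_{EF}e=e$ and $\theta_s\circ R_{FG}=\pm\theta_s$, we have
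\[
\tr w_s=\frac{2\theta_s(R_{FG}R_{EF}e)}{\theta_s(e)}+O(1)=O(1),\qquad\tr w_s^{-1}=\frac{2\theta_s(R_{EF}R_{FG}e)}{\theta_s(e)}+O(1).
\]
It remains to bound the last numerator away from $0$.

Put $G'=R_{EF}G$ and $E'=R_{EF}R_{FG}E$. The flags $F,G,E,G',E'$ occur in this cyclic order. So the cross ratios in \eqref{eq:cross} of $(F,G,G',E')$ and of $(G,E,G',F)$ exceed $1$. Up to sign, $\theta_F$ is preserved by $R_{EF}$ and $R_{FG}$, and $\theta_E$ is preserved by $R_{EF}$. The two inequalities therefore read
\[
|\theta_s(R_{EF}R_{FG}e)|\geq\Bigl|\frac{\theta_F(e)}{\theta_F(g)}\Bigr|\,|\theta_s(R_{EF}g)|,\qquad|\theta_s(R_{EF}g)|\geq\Bigl|\frac{\theta_s(f)\,\theta_E(g)}{\theta_E(f)}\Bigr| .
\]
The last quantity is a positive constant.
\end{proof}

\subsection{Closing Up the Surface}

Cut each pair of pants in the given decomposition into two ideal triangles, using three leaves that join distinct boundary components and spiral in the same sense at each of them. We use the theorem of Bonahon--Dreyer~\cite{BD}. It states that $\Hit_d(S)$ is parametrized by the logarithmic Fock--Goncharov coordinates of the pairs of pants, together with $d-1$ arbitrary logarithmic double ratios for each pants curve. The only constraint is the following. For each pants curve, the numbers $\alpha_i$ of its holonomy are linear functions of the coordinates on either side, and the two sides must give the same positive values.

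\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathbf x(s)$ be the vector of logarithmic coordinates of the representation constructed above. The linear functions just mentioned vanish on it, since its peripheral holonomies are unipotent. Let $\mathbf x_1$ be the coordinate vector of the Fuchsian pair of pants with boundary lengths $1$. Its entries are $0$ or $\pm\frac12$. Fix a large integer $N$, give every pair of pants the coordinates
\[
\mathbf x(s)+\log(1+s^N)\,\mathbf x_1,
\]
and set the remaining coordinates equal to $0$. This defines $\rho_t\in\Hit_d(S)$, for which every pants curve has
\begin{equation}\label{eq:pants}
\alpha_1=\dots=\alpha_{d-1}=\log(1+s^N).
\end{equation}
The exponentiated coordinates are semialgebraic in $s$. They are also semialgebraic functions of the representation, being rational functions of eigenflags. By semialgebraic choice, we may take $\rho_t$ to be a semialgebraic ray.

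In each pair of pants, let $\beta$ be the closed geodesic that corresponds to $w^2$, and let $\calZ$ be the set of these curves. Holonomy matrices in a pair of pants are Laurent polynomials in roots of the exponentiated coordinates~\cite{FG}. So the characteristic polynomials of $\rho_t(\beta)$ and $w_s^2$ differ by $O(s^{N-C})$, with $C$ independent of $N$. For $N$ large, Lemmas~\ref{lem:eigenvalues} and~\ref{lem:coxeter} show that $\rho_t(\beta)$ satisfies \eqref{eq:eigenvalues}.

Since $w$ is odd and commutes with itself, any conjugate of $w$ is a conjugate by an even element. So ($**$) gives $n_\beta\geq6$, and Lemma~\ref{lem:support} applies. A non-peripheral closed geodesic fills a pair of pants. Hence the complement of $\calZ$ in $S$ consists of discs and of annuli around the pants curves. The only geodesics that cross no lift of $\calZ$ are therefore the lifts of pants curves.

Let $\calC$ consist of $\calZ$ and the pants curves with both orientations. Condition (P1) follows from Lemma~\ref{lem:support}(2). Condition (P2) holds with $r=2$ for members of $\calZ$ by \eqref{eq:eigenvalues}, and with $r=d$ for pants curves by \eqref{eq:pants}. So the ray has finite length by Theorem~\ref{th:pinched}. The statement about Hilbert lengths is Lemma~\ref{lem:support}(1).
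\end{proof}

\section{Proof of Theorem~\ref{th:triangle}}\label{sec:triangle}

The simple roots are handled by Theorem~\ref{th:pinched}. For the other functionals the entropy varies, and we must also control the second term in \eqref{eq:speed}.

Let $\Gamma<W$ be an orientable surface subgroup of finite index, with the hyperbolic metric coming from the triangle. The Hitchin component of $W$ is parametrized by $s\in(0,\infty)$ as follows~\cite{CG,Nie}. The generators act by $R_i=1-e_i\otimes a_i$, where $a_i$ is the $i$th row of
\[
\begin{pmatrix}2&-2s\cos\frac\pi p&-2\cos\frac\pi r\\-2s^{-1}\cos\frac\pi p&2&-2\cos\frac\pi q\\-2\cos\frac\pi r&-2\cos\frac\pi q&2\end{pmatrix}.
\]
For $w_s=R_1R_2R_3$, we compute that $\tr w_s=\kappa_0+\kappa s$ and $\tr w_s^{-1}=\kappa_0+\kappa/s$, where $\kappa_0$ is constant and $\kappa=8\cos\frac\pi p\cos\frac\pi q\cos\frac\pi r>0$. We treat the end $s=e^{-t}\to0$. The other end is the same, with $w^{-1}$ in place of $w$.

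\subsection{The Simple Roots}

Lemma~\ref{lem:eigenvalues} applies to $w_s$. Let $\calZ$ be the set of closed geodesics whose lifts are the axes of the $W$--conjugates of $w$. Each is represented by a conjugate $\beta$ of some power $w^{2l}$, and ($**$) gives $n_\beta\geq6l$. So Lemma~\ref{lem:support} applies. These axes cut $\HH^2$ into compact polygons, so every geodesic crosses one of them. Thus the ray is pinched along $\calC=\calZ$, and it has finite length for $\alpha_1$ by Theorem~\ref{th:pinched}. The pressure metrics of $\alpha_1$ and $\alpha_2$ coincide, because $\ell^{\alpha_2}_\rho(\gamma)=\ell^{\alpha_1}_\rho(\gamma^{-1})$.

\subsection{The Remaining Functionals}

Now let $c_1,c_2>0$, so that $\varphi\asymp H$, and write $\varphi=b_1\varpi_1+b_2\varpi_2$. Let $|\gamma|$ denote hyperbolic translation length.

Choose small, disjoint, equivariant neighborhoods of the lifts of $\calZ$. Every geodesic segment of a fixed large length is crossed by all the geodesics in one of these neighborhoods. So Lemma~\ref{lem:support}(1) and \eqref{eq:crossing} give $\ell^\varphi_t(\gamma)\gtrsim t|\gamma|$.

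Next, cut the axis of a power of $\gamma$ periodically into pieces of length between $L$ and $2L$, and label the cuts by the intervals $I(v)$ from Lemma~\ref{lem:itinerary}. This writes that power as a product of semialgebraic matrices with positive minors, taken from a finite list. Applying \eqref{eq:puiseux} to the minors gives $\ell^\varphi_t(\gamma)=t\,a(\gamma)+O(|\gamma|)$, for some number $a(\gamma)=O(|\gamma|)$. It follows that $a(\gamma)\asymp|\gamma|$, and that for some $a>0$,
\begin{equation}\label{eq:u}
\ell^\varphi_t(\gamma)\asymp t|\gamma|,\qquad u(t)=at+O(1).
\end{equation}

\begin{lemma}\label{lem:gibbs}
The equilibrium currents $\mu_T$ can be scaled so that they satisfy \textup{(M1)} for subdivided itineraries, and so that $\ell^\varphi_T(\mu_T)\gtrsim1$.
\end{lemma}

\begin{proof}
We use the product structure of $\mu_T$~\cite{Ledrappier,Sambarino}. Let $v_j$ be a unit vector spanning $\Lambda^j\xi^j(y)$, and put $\sigma(\gamma,y)=\sum_jb_j\log\|\Lambda^j\rho_T(\gamma)v_j\|$. There is a probability measure $\pi^+$ on $\partial\Gamma$ with
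\[
\pi^+(\gamma A)=\int_Ae^{-\ent\,\sigma(\gamma,y)}\,d\pi^+(y),
\]
and a similar measure $\pi^-$ for the dual representation. With pairings computed from unit generators, we may take
\[
\mu_T=\prod_j|\pair{x,y}_j|^{-\ent b_j}\;\pi^-\otimes\pi^+ .
\]

By positivity and \eqref{eq:puiseux}, $\log|\pair{x,y}_j|=O(T)$ on any fixed box $I^c\times I'$. Since $\ent\asymp1/T$, the density above is $\asymp1$ there. In particular $m(X)\lesssim1$. For fixed $\gamma$, we also have $\ent\,\sigma(\gamma,\cdot)=O(1)$. Finitely many translates of any interval cover the circle, so a fixed interval has $\pi^\pm$--measure $\gtrsim1$. Hence a fixed box has $\mu_T$--measure $\gtrsim1$. The lower bound for lengths in \eqref{eq:u} extends to currents by density of closed geodesics, and so $\ell^\varphi_T(\mu_T)\gtrsim1$.

It remains to show that $\pi^+(I_n)\lesssim e^{-cn}$ when $I_1\in\mathcal I$. Write $I_n=\gamma I$ with $I\in\mathcal I$, and choose $\eta$ from a fixed finite subset of $\Gamma$ so that $I\Supset\eta I_1$. The matrix $\Lambda^jM(I_1,I_n)$ is a product of positive matrices from a finite list, so its entries agree up to a factor $e^{O(T)}$. Since $M(I_1,I_n)M(I,\eta I_1)$ represents $\rho_T(\gamma\eta)$, we get
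\[
\sigma(\gamma,y)=\ell^\varphi_T(\gamma\eta)+O(T)\qquad(y\in I).
\]
In one period, the axis of $\gamma\eta$ crosses the geodesics that bound $I_1,\dots,I_n$, and these are a definite distance apart. So $|\gamma\eta|\gtrsim n$. By \eqref{eq:u}, $\ent\,\sigma(\gamma,y)\geq cn-C$ on $I$, as required.
\end{proof}

Condition (M2) is trivial for subdivided itineraries. So Proposition~\ref{prop:second}, Lemma~\ref{lem:gibbs} and \eqref{eq:speed} give
\[
u(t)\|\dot\rho_t\|^2\leq-\ddot u(t)+O(e^{-c\sqrt t}).
\]
Let $\chi$ be a smooth function with values in $[0,1]$ that equals $1$ on $[T,2T]$, is supported in $[T/2,3T]$, and has $|\ddot\chi|\lesssim T^{-2}$. Integrating by parts twice and using \eqref{eq:u}, we find
\[
\int_T^{2T}u\,\|\dot\rho_t\|^2\,dt\leq-\int\ddot\chi\cdot(u-at)\,dt+O(e^{-c\sqrt T})\lesssim\frac1T .
\]
Since $u\asymp T$ on $[T,2T]$, the Cauchy--Schwarz inequality shows that this part of the ray has length $O(T^{-1/2})$. Summing over $T=2^it_0$ completes the proof of Theorem~\ref{th:triangle}.\qed

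\end{document}
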